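\documentclass[reqno,10pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Interfaces in a Potts model: a short proof]{A short proof of the
hydrodynamic limit for the interfaces in a two dimensional Potts model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Valle's law of large numbers for the
interfaces of a three-state Potts model at zero temperature. In diagonal
coordinates, the negative part of the height function satisfies a closed
equation already at the microscopic level: the heat equation with a point
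source of constant strength at the triple point. As a result, no entropy
estimate, replacement lemma or coupling is needed. The proof gives locally
uniform convergence and dispenses with two of the four original hypotheses.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Under zero temperature Glauber dynamics, the boundaries between the phases of a
Potts model move at random, and on the diffusive scale they are expected to
follow deterministic curves. Valle \cite{V}, building on work of Landim, Olla
and Volchan \cite{LOV}, proved this for a family of configurations in which
three phases meet at a point. Both papers rely on entropy estimates, adapted to
a system with no nontrivial equilibrium. Here we obtain the whole result,
including the part taken from \cite{LOV}, from one martingale computation and
textbook properties of the heat equation.

We begin with the model. A configuration is an element $\sigma$ of
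$\{-1,0,1\}^{\Z^2}$, with formal energy
\[
\mathcal H(\sigma)=\sum_{x\in\Z^2}\iota(\sigma(x))
\sum_{y:\,|y-x|=1}\one\{\sigma(x)\ne\sigma(y)\},
\qquad \iota(-1)>\iota(0)=\iota(1)>0 .
\]
Each change of a single spin that does not raise $\mathcal H$ occurs at rate
$1/2$. Let $\mathcal I$ be the set of non-decreasing functions $f:\Z\to\Z$. To
$f\in\mathcal I$ we attach the configuration whose spin at $(x_1,x_2)$ is $1$
if $x_2>f(x_1)$, and otherwise is $0$ for $x_1\le0$ and $-1$ for $x_1>0$.

The dynamics preserves this class. Indeed, a bond between the spins $0$ and $1$
costs $a=2\iota(0)$, and any other bond between different spins costs
$a'=\iota(0)+\iota(-1)>a$. A site at a corner of the graph of $f$, outside the
column $x_1=0$, sees two spins $1$ and two equal spins $j\ne1$. There the values
$1$ and $j$ cost the same and the third value costs more. Every other site sees
one value more often than each of the others, and that value is strictly the
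cheapest. The site already carries it, unless the site is $(0,f(0))$ and
$f(-1)<f(0)$. In this last case a change to $1$ lowers the energy, while a change
to $-1$ raises it by $2(a'-a)$. The transitions are therefore the following,
each at rate $1/2$:
\begin{equation}\label{eq:moves}
\begin{array}{ll}
f(x)\to f(x)-1 &\text{ if } f(x-1)<f(x),\\
f(x)\to f(x)+1 &\text{ if } f(x)<f(x+1)\text{ and }x\ne0 .
\end{array}
\end{equation}

The initial measures $m^N$ on $\mathcal I$ considered in \cite{V} satisfy four
conditions.
\begin{itemize}
\item[(P1)] $f(0)=0$, $m^N$-almost surely.
\item[(P2)] The increments $f(x)-f(x-1)$ with $x\le0$ are independent of those
with $x\ge1$.
\item[(P3)] The increments with $x\le0$ lie stochastically between two fixed
products of geometric laws.
\item[(P4)] There is a smooth increasing $\lambda_0:\R\to\R$ with bounded
derivative such that $N^{-2}\sum_xG(x/N)f(x)\to\int G\lambda_0\,du$ in
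probability, for every $G\in C_c(\R)$.
\end{itemize}
We shall use only (P1) and (P4). Put $\Phi(r)=r/(1+r)$ for $r\ge0$ and
$\rho_0=\lambda_0'$. The macroscopic equations are
\begin{equation}\label{eq:rho}
\left\{\begin{array}{ll}
\partial_t\rho=\frac12\partial_u^2\Phi(\rho), & t>0,\ u<0,\\
\rho(t,0-)=0, & t>0,\\
\rho(0,u)=\rho_0(u), & u<0,
\end{array}\right.
\end{equation}
and
\begin{equation}\label{eq:lambda}
\left\{\begin{array}{ll}
\partial_t\lambda=\frac12\partial_u\Phi(\partial_u\lambda), & t>0,\ u\ne0,\\
\partial_u\lambda(t,0-)=0, & t>0,\\
\partial_u\Phi(\partial_u\lambda)(t,0-)=\partial_u\Phi(\partial_u\lambda)(t,0+),
 & t>0,\\
\lambda(0,u)=\lambda_0(u), & u\in\R .
\end{array}\right.
\end{equation}
Weak solutions are defined in Section \ref{sec:weak}. Let $\PP^N$ be the law of
the process $(f_t)$ started from $m^N$, with all rates multiplied by $N^2$.

\begin{theorem}\label{thm:main}
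Assume {\rm(P1)} and {\rm(P4)}. Equations \eqref{eq:rho} and \eqref{eq:lambda}
have unique weak solutions $\rho$ and $\lambda$, and
\begin{equation}\label{eq:v}
v_t:=\lim_{n\to\infty}\int_{-n}^0\Big(1+\frac un\Big)
\{\rho_0(u)-\rho(t,u)\}\,du=-\lambda(t,0).
\end{equation}
For all $T,A,\delta>0$,
\begin{equation}\label{eq:unif}
\lim_{N\to\infty}\PP^N\Big[\sup_{t\le T}\,\max_{|x|\le AN}
\big|N^{-1}f_t(x)-\lambda(t,x/N)\big|>\delta\Big]=0 .
\end{equation}
In particular, for every $t\ge0$ and $G\in C_c(\R)$, in probability,
\begin{gather}
N^{-1}f_t(0)\longrightarrow-v_t,\label{eq:tag}\\
\frac1N\sum_xG(x/N)\,N^{-1}\{f_t(x)-f_t(0)\}\longrightarrow
\int G(u)\{\lambda(t,u)-\lambda(t,0)\}\,du .\label{eq:centred}
\end{gather}
\end{theorem}

The limits \eqref{eq:tag} and \eqref{eq:centred} are the two assertions of
\cite[Theorem 1.1]{V}; see Remark \ref{rem:norm} for the normalization in the
second one.

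In the earlier proof, the increments of $f_t$ are viewed as a zero range process
with a one-way bond at the origin. Its left half is treated in \cite{LOV} by the
entropy method. In \cite{V} the right half is mapped, as in Kipnis \cite{K}, to
an exclusion process seen from a moving particle. The work then lies in
controlling the current through the origin and in replacing the boundary terms
by macroscopic quantities.

We apply the same map to the whole interface, stay in a fixed frame, and work
with the height function $h$ of the exclusion process. Away from the triple
point, the drift of $h$ is half its discrete Laplacian. At the triple point
there is a correction which depends on the local configuration. The key
observation is that for $\min\{h,0\}$ this correction is a constant. Nothing has
to be averaged, and the current through the origin never appears. It remains to
show that the limit of $h$ is strictly increasing, and to invert it.

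Several ingredients are borrowed. The description of a monotone interface by an
exclusion process goes back to Rost \cite{R}. For zero temperature Ising
interfaces, see Spohn \cite{S} and Lacoin, Simenhaus and Toninelli \cite{LST},
who use the heat equation for the height function. The interpretation of the
present model as an exclusion process with a driven particle is from
\cite{LOV}. Chayes and Swindle \cite{CS} derived Stefan problems from exclusion
processes with moving boundaries. Up to a reflection and a constant, our
equation \eqref{eq:k} is the weak formulation that Atar and Budhiraja \cite{AB}
use for the Brownian Atlas model (see also \cite{CDSS}); they too obtain a
continuous free boundary from a lower bound on the mass. The linearization of
the first line of \eqref{eq:lambda} by an exchange of variables is classical
\cite{BK}, as are the monotonicity and difference quotient arguments of
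Section \ref{sec:energy}. We use no theorem from any of these papers.

\begin{remark}\label{rem:norm}
The statement in \cite{V} has $\lambda(t,u)$ in place of
$\lambda(t,u)-\lambda(t,0)$ in \eqref{eq:centred}. However, the limit identified
in Section 4 of that paper is the primitive of the density of increments that
vanishes at $u=0$, which is the function in \eqref{eq:centred}. It solves
\eqref{eq:lambda} only after $v_t$ is subtracted. The term $\lambda(t,0)=-v_t$
cannot be dropped in general; see Remark \ref{rem:v}.
\end{remark}

Section \ref{sec:hydro} introduces the diagonal height function, defines weak
solutions and describes the limit points of the rescaled heights. The proofs are
in Section \ref{sec:proof}. In Section \ref{sec:back} we return to the original
coordinates and deduce Theorem \ref{thm:main}.

\section{Hydrodynamics of the diagonal height function}\label{sec:hydro}

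We write $\R_-=(-\infty,0]$, $\R_+=[0,\infty)$ and $\ip FG=\int FG$. A subscript
$t$ or $s$ denotes the value at that time, never a derivative. A test function
on $\R$, $\R_-$ or $\R_+$ is a smooth function with compact support in that set.
It need not vanish at the origin.

\subsection{The system}\label{sec:system}

For $f\in\mathcal I$, place a particle with label $x$ at the site $x+f(x)$. These
sites are strictly increasing in $x$. By \eqref{eq:moves}, each particle jumps at
rate $1/2$ to each vacant neighboring site, except that particle $0$ never jumps
to the right. Define
\[
h_f(z)=\max\{x:\ x+f(x)\le z\},\qquad k_f(z)=\min\{h_f(z),0\},\qquad z\in\Z .
\]
The increment $h_f(z)-h_f(z-1)$ is $1$ if $z$ is occupied and $0$ otherwise, and
$h_f(z)\ge0$ if and only if $z\ge f(0)$. Let
$\Delta w(z)=w(z+1)+w(z-1)-2w(z)$.

A jump from $z+1$ to $z$ raises $h_f(z)$ by one, and the exclusion rule permits
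it exactly when $\Delta h_f(z)=1$. A jump from $z$ to $z+1$ lowers $h_f(z)$ by
one, and the exclusion rule permits it exactly when $\Delta h_f(z)=-1$. Hence
$w=h_f$ evolves by the rule
\begin{equation}\label{eq:rule}
w(z)\to w(z)+\Delta w(z)\quad\text{at rate $1/2$, at each site } z\ne f(0).
\end{equation}
The new value lies between $w(z-1)$ and $w(z+1)$. An update at $z<f(0)$ therefore
involves only values $\le0$, and an update at $z>f(0)$ only values $\ge0$. It
follows that $w=k_f$ also obeys \eqref{eq:rule}. At the excluded site,
\begin{equation}\label{eq:defect}
\Delta h_f(f(0))\in\{-1,0\},\qquad \Delta k_f(f(0))=-1 .
\end{equation}

Extend $h_f$ to $\R$ by linear interpolation and put, under $\PP^N$,
\[
h^N(t,z)=N^{-1}h_{f_t}(Nz),\qquad k^N=\min\{h^N,0\},\qquad
b^N_t=N^{-1}f_t(0).
\]
The functions $h^N_t$ and $k^N_t$ are non-decreasing and $1$-Lipschitz, $b^N$ is
non-increasing with $b^N_0=0$, and
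\begin{equation}\label{eq:inverse}
h^N\Big(t,\frac{x+f_t(x)}N\Big)=\frac xN,\qquad x\in\Z .
\end{equation}

\subsection{Weak solutions of the hydrodynamic equations}\label{sec:weak}

For \eqref{eq:rho} we use the definition in \cite{V}. A measurable function
$\rho\ge0$ on $\R_+\times\R_-$, bounded on bounded time intervals, is a weak
solution if:
\begin{itemize}
\item[(a)] $\Phi(\rho_s)$ is locally absolutely continuous on $\R_-$ for almost
every $s$, and $\int_0^t\int_{\R_-}e^u\{\partial_u\Phi(\rho_s)\}^2\,du\,ds<\infty$
for every $t$;
\item[(b)] $\rho(s,0)=0$ for almost every $s$;
\item[(c)] $\ip{\rho_t-\rho_0}G=-\frac12\int_0^t\ip{\partial_u\Phi(\rho_s)}{G'}\,ds$
for every $t$ and every test function $G$ on $\R_-$ with $G(0)=0$.
\end{itemize}

For \eqref{eq:lambda} no definition is spelled out in \cite{V}, and we take the
usual one. A weak solution is a continuous function $\lambda$ on $\R_+\times\R$,
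non-decreasing and locally absolutely continuous in $u$, such that
\begin{equation}\label{eq:weak}
\ip{\lambda_t-\lambda_0}G=-\frac12\int_0^t\ip{\Phi(\partial_u\lambda_s)}{G'}\,ds,
\qquad t\ge0,
\end{equation}
for all test functions $G$ on $\R_-$, and for all test functions $G$ on $\R_+$
with $G(0)=0$. The second line of \eqref{eq:lambda} is expressed by leaving
$G(0)$ free on the left. The third line says that
$\partial_t\lambda(t,0-)=\partial_t\lambda(t,0+)$, and is expressed by the
continuity of $\lambda$ at $u=0$. Since $\Phi$ is bounded, on the right it
suffices to check \eqref{eq:weak} for $G$ supported in $(0,\infty)$.

\begin{proposition}\label{prop:pde}
Each of \eqref{eq:rho} and \eqref{eq:lambda} has at most one weak solution. If
$\lambda$ is a weak solution of \eqref{eq:lambda} and $\partial_u\lambda$ is
bounded on $\R_+\times\R_-$, then $\rho=\partial_u\lambda$ is a weak solution of
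\eqref{eq:rho} and \eqref{eq:v} holds.
\end{proposition}

\subsection{The initial measures}\label{sec:initial}

As $f$ is monotone, $N^{-1}f(\lfloor Nu\rfloor)$ lies between weighted averages
of $N^{-1}f$ taken just to the left and just to the right of $Nu$. By (P4) it
converges in probability to $\lambda_0(u)$, and (P1) gives $\lambda_0(0)=0$. Let
$h_0$ be the inverse of $u\mapsto u+\lambda_0(u)$. Then
\[
h_0(0)=0,\qquad \kappa\le h_0'\le1,\qquad\text{where }
\kappa=(1+\sup\lambda_0')^{-1}>0 .
\]
By \eqref{eq:inverse} and the Lipschitz bound, $h^N_0\to h_0$ locally uniformly,
in probability. We need nothing else from the initial measures.

\subsection{The hydrodynamic behavior}

Realize the processes, for all $N$, on one probability space. A limit point of
$(h^N)$ is a locally uniform limit on $\R_+\times\R$ along a subsequence.

\begin{theorem}\label{thm:h}
Every sequence $N\to\infty$ contains a subsequence along which, almost surely,
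each further subsequence of $(h^N)$ has a limit point, and each limit point $h$
has the following properties.
\begin{itemize}
\item[(i)] $h$ is continuous, $h(0,\cdot)=h_0$, and every $h_t$ is an increasing
bijection of $\R$.
\item[(ii)] On $\{t>0,\ h\ne0\}$, $h$ is smooth,
$\partial_th=\frac12\partial_z^2h$ and $0<\partial_zh\le1$.
\item[(iii)] On $\{t>0,\ h<0\}$, we have $\partial_zh\ge\kappa$, and
$I(t,z)=\int_z^\infty\min\{h(t,y),0\}\,dy$ is smooth with
$\partial_tI=\frac12(1-\partial_zh)$.
\end{itemize}
\end{theorem}

\section{The proof of the hydrodynamic limit}\label{sec:proof}

All the probability in the proof is contained in the next lemma.

\begin{lemma}\label{lem:mart}
Let $w$ stand for $h$ or $k$, and let $\phi$ be a test function on $\R$. Then
\begin{equation}\label{eq:mart}
\ip{w^N_t-w^N_0}\phi=\frac12\int_0^t
\big\{\ip{w^N_s}{\phi''}+\chi^N_s\,\phi(b^N_s)\big\}\,ds+R^N_t ,
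\end{equation}
where $\chi^N_s\in\{0,1\}$ for $w=h$, $\chi^N_s=1$ for $w=k$, and
$\sup_{t\le T}|R^N_t|\to0$ in probability for every $T$.
\end{lemma}

\begin{proof}
Raising $w_f(z)$ by one adds to $w^N$ a tent of height $1/N$ and base $2/N$
centered at $z/N$. This changes $\ip{w^N}\phi$ by
$N^{-2}\{\phi(z/N)+O(N^{-2})\}$, and only $O(N)$ sites produce a nonzero change.
Since $|\Delta w_f|\le1$, rule \eqref{eq:rule} speeded up by $N^2$ gives
$\ip{w^N}\phi$ the drift
\[
\frac12\sum_{z\ne f(0)}\phi(z/N)\,\Delta w_f(z)+O(N^{-1}).
\]
The second derivative of $w^N$ is the measure $\sum_z\Delta w_f(z)\delta_{z/N}$,
so the sum over all $z$ equals $\ip{w^N}{\phi''}$. Removing the term $z=f(0)$
adds $\chi^N\phi(b^N)$, where $\chi^N=-\Delta w_f(f(0))$ is given by
\eqref{eq:defect}. The martingale part has predictable quadratic variation
$O(N\cdot N^2\cdot N^{-4})=O(N^{-1})$ on $[0,T]$, and Doob's inequality concludes
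the proof.
\end{proof}

We prove Theorem \ref{thm:h} in Sections \ref{sec:compact} and \ref{sec:limit},
and Proposition \ref{prop:pde} in Section \ref{sec:energy}.

\subsection{Compactness}\label{sec:compact}

Fix a smooth probability density $\theta$ supported in $[-1,1]$. Let $\mathcal D$
be a countable set of test functions which contains
$\theta_{\epsilon,z}=\epsilon^{-1}\theta((\cdot-z)/\epsilon)$ for all rational $z$
and $\epsilon>0$, and is $C^2$-dense among the test functions supported in each
interval $[-n,n]$. By a diagonal argument we find a subsequence along which,
almost surely, $h^N_0\to h_0$ and $R^N\to0$ locally uniformly, for $w=h,k$ and all
$\phi\in\mathcal D$. Fix such an outcome. The rest of the argument is
deterministic.

Since $h^N_s$ is $1$-Lipschitz, the integrand in \eqref{eq:mart} is at most
$2\|\phi'\|_{L^1}$ in absolute value. Taking $\phi=\theta_{\epsilon,z}$ we get
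\[
|h^N(t,z)-h^N(s,z)|\le2\epsilon+C|t-s|/\epsilon+o(1),
\]
where $C$ depends only on $\theta$, and $o(1)$ is uniform for bounded $s,t$.
Together with the Lipschitz bound, this makes $(h^N)$ locally bounded and
asymptotically equicontinuous. By the Arzel\`a--Ascoli argument, every
subsequence has a limit point.

Let $h$ be a limit point and put $k=\min\{h,0\}$. Each $h_t$ is non-decreasing and
$1$-Lipschitz. Optimizing over $\epsilon$ gives, with a new constant,
\begin{equation}\label{eq:holder}
|h(t,z)-h(s,z)|\le C\sqrt{|t-s|}.
\end{equation}
In particular $h(t,z)\to\pm\infty$ as $z\to\pm\infty$. As $h^N(t,b^N_t)=0$, the
sequence $(b^N_t)$ is bounded for each $t$. By Helly's theorem we may assume that
$b^N_t\to b_t$ for every $t$. The limit $b$ is non-increasing, $b_0=0$ and
$h(t,b_t)=0$. Dominated convergence in \eqref{eq:mart} yields, for $s\le t$,
\begin{gather}
\ip{k_t-k_s}\phi=\frac12\int_s^t\big\{\ip{k_r}{\phi''}+\phi(b_r)\big\}\,dr,
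\label{eq:k}\\
\Big|\ip{h_t-h_s}\phi-\frac12\int_s^t\ip{h_r}{\phi''}\,dr\Big|
\le\frac12\int_s^t|\phi(b_r)|\,dr .\label{eq:h}
\end{gather}
These relations hold for $\phi\in\mathcal D$, hence for all test functions.

\subsection{The limit points}\label{sec:limit}

We use two classical facts about the heat equation. A distributional solution in
an open set is smooth \cite[Section 4.4]{H}. A non-negative smooth solution in a
rectangle $(s,t]\times J$, with $J$ an open interval, vanishes identically if it
vanishes at one point of $\{t\}\times J$ \cite[Section 2.3.3]{E}.

Since $k_t=h_t$ to the left of $b_t$ and $k_t=0$ to its right, we may define
\[
q(t,z)=\one\{z<b_t\}-\partial_zk(t,z)=(1-\partial_zh(t,z))\,\one\{z<b_t\}.
\]
This is the density of holes to the left of the triple point.

\smallskip\noindent\textbf{Step 1: $\partial_zh\ge\kappa$ to the left of $b_t$.}
Fix $t>0$ and a test function $\psi\ge0$. Let $\psi_s=e^{(t-s)\partial_z^2/2}\psi$
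for $0\le s\le t$, so that $\psi_s\ge0$, $\int\psi_s=\int\psi$ and
$\partial_s\psi_s=-\frac12\psi_s''$. As $k$ is continuous and grows at most
linearly, \eqref{eq:k} extends to rapidly decreasing functions that depend
smoothly on time. Applied to $\psi_s'$, it gives
\[
\ip{k_t}{\psi'}-\ip{k_0}{\psi_0'}=\frac12\int_0^t\psi_s'(b_s)\,ds .
\]
The function $\Psi(s,z)=\int_{-\infty}^z\psi_s$ is non-decreasing in $z$, and $b$
is non-increasing. Therefore
\[
\Psi(t,b_t)-\Psi(0,b_0)\le\int_0^t(\partial_s\Psi)(s,b_s)\,ds
=-\frac12\int_0^t\psi_s'(b_s)\,ds .
\]
Now $\ip{k_s}{\psi_s'}+\Psi(s,b_s)=\ip{q_s}{\psi_s}$. Adding the two displays, we
find
\[
\ip{q_t}\psi\le\ip{q_0}{\psi_0}\le(1-\kappa)\int\psi .
\]
Thus $q_t\le1-\kappa$, that is, $\partial_zh_t\ge\kappa$ almost everywhere on
$(-\infty,b_t)$.

\smallskip\noindent\textbf{Step 2: smoothness.}
For $s<t$, Step 1 and \eqref{eq:holder} give
\[
\kappa(b_s-b_t)\le h(s,b_s)-h(s,b_t)=h(t,b_t)-h(s,b_t)\le C\sqrt{t-s}.
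\]
So $b$ is continuous and the set $\{t>0,\ z\ne b_t\}$ is open. On this set $h$ is
a distributional solution of $\partial_th=\frac12\partial_z^2h$ by \eqref{eq:h},
and hence a smooth one.

\smallskip\noindent\textbf{Step 3: $\partial_zh>0$ to the right of $b_t$.}
The function $\partial_zh$ is a non-negative solution of the heat equation on the
same open set. For $t>0$, its zeros in $(b_t,\infty)$ form a relatively closed
set, which is also open by the strong maximum principle. If this set were not
empty, $h_t$ would be constant on $(b_t,\infty)$, whereas $h(t,z)\to\infty$ as
$z\to\infty$. Hence $h_t$ is strictly increasing and vanishes only at $b_t$. This
proves (i) and (ii).

\smallskip\noindent\textbf{Step 4: the conservation law.}
We have $\ip{k_r}{\phi''}+\phi(b_r)=\ip{q_r}{\phi'}$, so \eqref{eq:k} says that
$\partial_tk=-\frac12\partial_zq$ in the sense of distributions. Since
$\partial_zI=-k$, the distribution $\partial_tI-\frac12q$ does not depend on $z$.
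It vanishes for $z>0$, hence everywhere. On $\{t>0,\ h<0\}$ the derivatives
$\partial_zI=-h$ and $\partial_tI=\frac12(1-\partial_zh)$ are both smooth, so $I$
is smooth there. With Step 1, this proves (iii) and Theorem \ref{thm:h}. \qed

\subsection{An energy estimate}\label{sec:energy}

This subsection is purely analytic. Extend $\Phi$ to an odd function on $\R$. It
is increasing and $1$-Lipschitz, so
\begin{equation}\label{eq:mono}
\{\Phi(r)-\Phi(r')\}(r-r')\ge\{\Phi(r)-\Phi(r')\}^2 .
\end{equation}

\begin{lemma}\label{lem:energy}
Let $w$ be continuous on $\R_+\times\R$ and locally absolutely continuous in $u$.
Suppose that $w_t$ and its variation over unit intervals are bounded, uniformly
for bounded $t$. Let $d$ be bounded and measurable, with $d\,\partial_uw\ge d^2$
almost everywhere, and suppose that for all test functions $G$ on $\R$
\begin{equation}\label{eq:wd}
\ip{w_t-w_0}G=-\frac12\int_0^t\ip{d_s}{G'}\,ds,\qquad t\ge0 .
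\end{equation}
Then $E(t)=\int e^{-|u|}w_t^2\,du$ satisfies
\[
E(t)+\frac12\int_0^t\!\!\int e^{-|u|}d_s^2\,du\,ds\le e^{t/2}E(0).
\]
\end{lemma}

\begin{proof}
As $w_t$ and $d$ are bounded, \eqref{eq:wd} extends to $G\in W^{1,1}(\R)$. Put
$B_s=\partial_u(e^{-|u|}w_s)$, which is integrable on $[0,T]\times\R$ for every
$T$. Using \eqref{eq:wd} between the times $s$ and $s+\epsilon$, with
$G=e^{-|u|}(w_s+w_{s+\epsilon})$, we get
\[
E(s+\epsilon)-E(s)=-\frac12\int_s^{s+\epsilon}\ip{d_r}{B_s+B_{s+\epsilon}}\,dr .
\]
Divide by $\epsilon$, integrate over $s\in[0,t]$ and let $\epsilon\to0$. Since $E$
is continuous and translations are continuous in $L^1$,
\begin{align*}
E(t)-E(0)=-\int_0^t\ip{d_s}{B_s}\,ds
&\le\int_0^t\!\!\int e^{-|u|}\{-d_s^2+|d_s w_s|\}\,du\,ds\\
&\le-\frac12\int_0^t\!\!\int e^{-|u|}d_s^2\,du\,ds+\frac12\int_0^tE(s)\,ds .
\end{align*}
Gronwall's inequality finishes the proof.
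\end{proof}

The lemma applies on a half-line in two cases. If \eqref{eq:wd} holds for all test
functions on the half-line, we use the \emph{even reflection}: extend $w$ evenly
and $d$ oddly. If it holds for those with $G(0)=0$, and $w(t,0)=0$ for all $t$,
we use the \emph{odd reflection}: extend $w$ oddly and $d$ evenly. In both cases
\eqref{eq:wd} on $\R$ follows by splitting $G$ into its even and odd parts.

\begin{proof}[Proof of Proposition \ref{prop:pde}]
\emph{Uniqueness for \eqref{eq:lambda}.} Let $\lambda$ be a weak solution. Taking
translates of a fixed bump function in \eqref{eq:weak} shows that the local
averages of $\lambda_t-\lambda_0$ are $O(t)$. As $\lambda$ is continuous and
monotone in $u$, and $\lambda_0$ is Lipschitz, $\lambda_t-\lambda_0$ is bounded
uniformly for bounded $t$. So is the variation of $\lambda_t$ over unit intervals.
Given a second solution $\tilde\lambda$, put $w=\lambda-\tilde\lambda$ and
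$d=\Phi(\partial_u\lambda)-\Phi(\partial_u\tilde\lambda)$. By \eqref{eq:mono} and
the even reflection, Lemma \ref{lem:energy} gives $w=0$ for $u\le0$. In
particular $w(t,0)=0$, and the odd reflection gives $w=0$ for $u\ge0$.

\emph{Uniqueness for \eqref{eq:rho}.} Given solutions $\rho$ and $\tilde\rho$, put
$d=\Phi(\rho)-\Phi(\tilde\rho)$ and $w_t=\frac12\int_0^t\partial_ud_s\,ds$. By (a)
and (b), \eqref{eq:wd} holds for all test functions on $\R_-$. By (c),
$\partial_uw_t=\rho_t-\tilde\rho_t$. Thus $w$ is Lipschitz in $u$, and its local
averages are Lipschitz in $t$. It is therefore continuous, and bounded for
bounded $t$. The even reflection gives $w=0$, so $\rho_t=\tilde\rho_t$ almost
everywhere.

\emph{From $\lambda$ to $\rho$.} Suppose that $\partial_u\lambda\le c$ for
$u\le0$. Put $\bar\lambda(t,u)=\lambda(t,-|u|)$ and
$\bar\rho=\partial_u\bar\lambda$. Then $\bar\lambda$ satisfies \eqref{eq:weak} for
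all test functions on $\R$. Apply Lemma \ref{lem:energy} to
$w(t,u)=\bar\lambda(t,u+\ell)-\bar\lambda(t,u)$, for which $E(0)\le2c^2\ell^2$:
\[
\int_0^t\!\!\int e^{-|u|}
\{\Phi(\bar\rho(s,u+\ell))-\Phi(\bar\rho(s,u))\}^2\,du\,ds\le4c^2e^{t/2}\ell^2 .
\]
Letting $\ell\to0$, we see that $\partial_u\Phi(\bar\rho)$ is square integrable
with weight $e^{-|u|}$ on $[0,t]\times\R$. For almost every $s$, the function
$\Phi(\bar\rho_s)$ thus has a locally absolutely continuous version, which
vanishes at $0$ because it is odd. This gives (a) and (b) for
$\rho=\partial_u\lambda$. If $G$ is a test function on $\R_-$ with $G(0)=0$, then
\eqref{eq:weak} applied to $G'$ gives (c):
\[
\ip{\rho_t-\rho_0}G=-\ip{\lambda_t-\lambda_0}{G'}
=\frac12\int_0^t\ip{\Phi(\rho_s)}{G''}\,ds
=-\frac12\int_0^t\ip{\partial_u\Phi(\rho_s)}{G'}\,ds .
\]
Finally, since $\lambda_0(0)=0$,
\[
\int_{-n}^0\Big(1+\frac un\Big)(\rho_0-\rho_t)\,du
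=-\lambda(t,0)+\frac1n\int_{-n}^0(\lambda_t-\lambda_0)\,du .
\]
Approximating $\one_{[-n,0]}$ in \eqref{eq:weak} by non-decreasing test functions
on $\R_-$ shows that the last integral is at most $t/2$ in absolute value. This
proves \eqref{eq:v}.
\end{proof}

\begin{remark}\label{rem:v}
Take $\lambda_0(u)=u$, which is compatible with (P1)--(P4). If $v$ vanished
identically, the odd reflection applied to $\lambda(t,u)-u$ on $\R_-$ would give
$\lambda(t,u)=u$ there. This contradicts \eqref{eq:weak} when $G(0)\ne0$. Hence
the term $\lambda(t,0)$ in \eqref{eq:centred} is needed.
\end{remark}

\section{From the height function to the Potts model}\label{sec:back}

We now prove Theorem \ref{thm:main}. Let $h$ be a limit point as in
Theorem \ref{thm:h}, let $Y(t,\cdot)$ be the inverse of $h(t,\cdot)$, and set
\[
\lambda(t,u)=Y(t,u)-u .
\]
We first check that $\lambda$ is a weak solution of \eqref{eq:lambda}.

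By (i), $\lambda$ is continuous and $\lambda(0,\cdot)=\lambda_0$. By (ii) and the
implicit function theorem, it is smooth for $t>0$ and $u\ne0$. There, with the
derivatives of $h$ evaluated at $(t,Y(t,u))$,
\[
\partial_u\lambda=\frac1{\partial_zh}-1\ge0,\qquad
\Phi(\partial_u\lambda)=1-\partial_zh,
\]
and
\[
\partial_t\lambda=-\frac{\partial_th}{\partial_zh}
=-\frac{\partial_z^2h}{2\,\partial_zh}=\frac12\partial_u\Phi(\partial_u\lambda).
\]
For $t>0$ the function $\lambda_t$ is continuous, non-decreasing and smooth off
one point, so it is locally absolutely continuous. Integrating the last equation
against a test function supported in $(0,\infty)$, first over times in $[s,t]$ and
then letting $s\to0$, gives \eqref{eq:weak} on the right.

For $u<0$, the substitution $u'=h(t,z)$ and an integration by parts give
\[
\int_u^0Y(t,u')\,du'=-u\,Y(t,u)-I(t,Y(t,u)).
\]
Differentiate in $t$. The terms containing $\partial_tY$ cancel, because
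$\partial_zI(t,Y(t,u))=-u$. By (iii), what remains is
\[
\partial_t\int_u^0\lambda(t,u')\,du'=-\frac12(1-\partial_zh)
=-\frac12\Phi(\partial_u\lambda(t,u)).
\]
Integrate this in time, multiply by $G'(u)$, where $G$ is any test function on
$\R_-$, and integrate over $u<0$. By Fubini's theorem the result is
\eqref{eq:weak} on the left.

Thus $\lambda$ is a weak solution of \eqref{eq:lambda}, and
$\partial_u\lambda\le\kappa^{-1}-1$ for $u<0$ by (iii). Proposition \ref{prop:pde}
now gives existence and uniqueness for \eqref{eq:rho} and \eqref{eq:lambda}, as
well as \eqref{eq:v}. It also shows that all limit points are equal to the same
deterministic function $h$. Along the subsequence of Theorem \ref{thm:h},
therefore, $h^N\to h$ locally uniformly, almost surely.

Fix $T,A,\delta>0$. The functions $h(t,Y(t,u)+\delta)-u$ and
$u-h(t,Y(t,u)-\delta)$ are continuous and positive, hence bounded away from zero
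for $t\le T$ and $|u|\le A$. For large $N$ in the subsequence, all $t\le T$ and all
$|x|\le AN$, it follows that
\[
h^N\big(t,Y(t,x/N)-\delta\big)<x/N<h^N\big(t,Y(t,x/N)+\delta\big).
\]
By \eqref{eq:inverse} and the monotonicity of $h^N_t$, this implies
$|N^{-1}f_t(x)-\lambda(t,x/N)|<\delta$. Every sequence $N\to\infty$ contains such a
subsequence, so \eqref{eq:unif} holds. Taking $x=0$ gives \eqref{eq:tag}, and
\eqref{eq:centred} follows by convergence of Riemann sums. \qed

\end{document}
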